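\documentclass[twoside]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\calo}{\mathcal O}
\newcommand{\calh}{\mathcal H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\syz}{syz}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\qedsymbol}{$\Diamond$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

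\begin{document}

\title{A Signature Theorem for Modules on a Real Hypersurface Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable Tor of two Hermitian maximal Cohen-Macaulay modules on a real
isolated hypersurface singularity in an even number of variables carries a
Hermitian form. We show that its signature is an intersection number on the
real link. We also determine, up to powers of two, which topological classes
come from such modules: in contrast with the complex case, there is no Hodge
condition. Finally, we prove the rank bound conjectured by Buchweitz, Greuel
and Schreyer for Hermitian modules of non-constant signature, and deduce a
Hurwitz-Radon theorem for arbitrary analytic functions.
\end{abstract}

\maketitle

\section*{Introduction}

Buchweitz and van Straten \cite{BvS} proved that Hochster's Theta pairing,
the difference of the lengths of the two stable Tor groups of a pair of
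modules on an isolated hypersurface singularity, is a linking number. They
placed their result next to two older ones. Milnor's formula computes a
complex invariant as a length. The theorem of Eisenbud-Levine \cite{EL} and
Khimshiashvili \cite{Kh} computes the corresponding real invariant as a
signature. The Theta pairing is built from lengths, and so belongs to the
first kind. In this paper we prove the index theorem of the second kind for
modules, together with its converse.

The complex theory has been developed a good deal since \cite{BvS}. There is
a residue formula for the Theta pairing \cite{PV}, and the pairing is
semi-definite \cite{BW1}. Two basic questions remain open. The first asks
\emph{which classes on the link come from modules}. For homogeneous
singularities this is the Hodge conjecture for projective hypersurfaces, see
\cite{BW2}. The second asks \emph{how large a module must be}. Buchweitz,
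Greuel and Schreyer \cite{BGS} conjectured that a non-free maximal
Cohen-Macaulay module on an isolated singularity in $n$ variables has rank
at least $2^{\lfloor (n-3)/2\rfloor}$. This is known for quadrics, for graded
modules in low dimension, and for generic forms of given strength; see
\cite{Er} and the references there.

For modules with a Hermitian form we settle the real counterpart of the
first question. We also prove the conjectured rank bound, with its exact
constant and with no assumption on degree or homogeneity, whenever the
signature of the form is not constant along the real link. That hypothesis is
essential to the argument, and we do not prove the conjecture for general
modules.

The closest earlier results are the following. Van Straten and Warmt
\cite{vSW} extended the duality behind the Eisenbud-Levine form to certain
non-isolated singularities. Brown \cite{Br} attached $KO$-classes on the real
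Milnor fibre to real matrix factorisations, without forms. The comparison of
Witt groups with the topology of real points is due to Mah\'e \cite{Ma},
Brumfiel \cite{Bru}, Karoubi, Schlichting and Weibel \cite{KSW} and Jacobson
\cite{Ja}. We indicate below where their ideas enter.

The first section defines the signature pairing and the second states the
main theorem. In the third we prove an index theorem for Hermitian complexes,
which contains that of Eisenbud-Levine and Khimshiashvili. In the fourth we
localise its topological side on the link. The fifth section constructs
modules with a prescribed class, the sixth treats ranks, and the last one
deformations.

\section{Preliminaries}

{\bf Topology of real singularities.}
Let $P=\C\{x_1,\ldots,x_n\}$, $n\ge2$, with maximal ideal $\m$ and with the
involution $g\mapsto\bar g$ that conjugates coefficients. For a matrix over
$P$ we put $A^*=\bar A^T$. For a module, $M^*$ is the conjugate of the dual
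module. We fix $f=\bar f\in\m^2$ with an isolated critical point at
$0\in\C^n$, and put $R=P/(f)$.

Let $S$ be a small sphere around $0$ in $\R^n$. The \emph{real link}
$L=S\cap\{f=0\}$ is a closed manifold of dimension $n-2$, possibly empty. It
is the common boundary of $S_\pm=S\cap\{\pm f\ge0\}$, and we orient it as
$\partial S_-$. We write $K$ and $K^1$ for complex topological $K$-theory. A
vector bundle $G$ with a non-degenerate Hermitian form splits into a positive
and a negative definite part, and has a \emph{signature class}
\[ [G]:=G^+-G^- \]
in $K$-theory. This class is additive, multiplicative and homotopy invariant.
The same notation is used for a family of invertible Hermitian matrices.

Suppose $n=2m$. For a vector bundle $\xi$ on $L$, let $i_!\xi\in K^1(S)$ be
the class of the automorphism that turns $\xi$ once around the unit circle
as one crosses a collar of $L$ from $S_-$ to $S_+$, and is the identity
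elsewhere. Integration of the Chern character gives an isomorphism
$\deg:K^1(S)\to\Z$. We choose its sign, which depends on $m$ only, so that
\begin{equation}\label{gysin}
\deg i_!\xi=\int_L\ch\xi .
\end{equation}

Let $V=V^+\oplus V^-$ be a non-degenerate Hermitian bundle on the ball bounded
by $S$. A \emph{Lagrangian} subbundle $E=E^\perp$ of $V|_S$ is the graph of a
unitary map $V^+\to V^-$. As $V^\pm$ are trivial on the ball, this map has a
class in $K^1(S)$. We denote its degree by $\deg E$. It is additive and
homotopy invariant, and it changes sign with the form. It vanishes if $E$
extends as a Lagrangian over the ball. It also vanishes if $E$ is
\emph{split}, that is, of the form $Z\oplus Z^\perp$ in a hyperbolic bundle
$Q\oplus Q^*$. Indeed, the unitary map is then the reflection in $Z$, and a
family of self-adjoint involutions is homotopic to the identity.

\medskip
{\bf Hermitian modules.}
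A \emph{Hermitian module} will mean a maximal Cohen-Macaulay $R$-module $M$
with a Hermitian form that induces an isomorphism $M\to M^*$. It is locally
free away from the origin, so it has a signature class $[M]\in K(L)$.

Let $(A,B)$ be a matrix factorisation of $f$ \cite{Ei}, so that $AB=BA=f$.
Suppose that $A=A^*$, and hence $B=B^*$. Then $M=\coker A$, with the form
$u^*Bv \bmod f$, is a Hermitian module, because $M^*=\ker A=\im B$ over $R$.
In the same way $\syz M:=\coker B$ is Hermitian, with the form given by $A$.

\begin{lemma}
Every Hermitian module arises in this way.
\end{lemma}

\begin{proof}
Write $M=\coker A_0$ for a matrix factorisation $(A_0,B_0)$ of size $p$ with
$A_0\equiv0 \bmod \m$. Lift the Gram matrix of the generators to a Hermitian
matrix $B$ over $P$. Since $M\to M^*$ is onto, we have
$\im B+fP^p=\im B_0^*$. Therefore $B=B_0^*T$ with $\im T+\im A_0^*=P^p$, and
$T$ is invertible by Nakayama's lemma. The Hermitian matrix
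$A=fB^{-1}=T^{-1}A_0^*$ has entries in $P$. It equals its adjoint
$A_0(T^*)^{-1}$, so its cokernel is $M$.
\end{proof}

On $S$ the matrices $A$ and $B$ are commuting Hermitian matrices, and on $L$
we have $\ker A=\im B$. Separating the small eigenvalues of $A$ from the
others gives, near $L$, an orthogonal decomposition
\begin{equation}\label{split}
\C^p=D\oplus I,\qquad\text{with $B|_D$ and $A|_I$ invertible,}
\end{equation}
that is preserved by $A$ and $B$. On $L$ we have $M=(D,B)$ and
$\syz M=(I,A)$. Let $a_\pm\in K(S_\pm)$ be the signature class of $A$ on the
interior of $S_\pm$. Since $A|_D=f\,(B|_D)^{-1}$, we find
\begin{equation}\label{jump}
a_\pm|_L=[\syz M]\pm[M].
\end{equation}
Thus $2[M]=a_+|_L-a_-|_L$. As $L$ bounds both $S_+$ and $S_-$, it follows that
\begin{equation}\label{necessary}
\int_L\ch[M]=0 .
\end{equation}

\medskip
{\bf Hermitian complexes.}
For the rest of this section $n=2m$. A \emph{Hermitian complex} is a bounded
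complex $(C,\partial)$ of finite free $P$-modules, with cohomology of finite
length, together with a unimodular Hermitian form $h$ that pairs $C^j$ with
$C^{-j}$ and for which $\partial$ is self-adjoint.

Multiplying $h$ by $(-1)^{j(j+1)/2}$ on $C^j\times C^{-j}$ gives a graded
Hermitian chain map $\bar C\otimes C\to P$. Since $H^j_\m(C)=H^j(C)$, we
obtain pairings
\[
H^j(C)\times H^{n-j}(C)\stackrel{\cup}{\lra}H^n_\m(P)\stackrel{\Res}{\lra}\C ,
\]
and these are perfect by local duality. For $j=m$ the pairing is
$(-1)^m$-Hermitian. Hence
\[ \langle a,b\rangle:=\epsilon_m\, i^m\Res(a\cup b) \]
is a non-degenerate Hermitian form on $H^m(C)$, with
$\langle ga,b\rangle=\langle a,\bar gb\rangle$ for $g\in P$. The sign
$\epsilon_m=\pm1$ depends only on $m$ and will be fixed in Section
\ref{complexes}. We write $\sign C$ for the signature of this form.

Let $U$ be the punctured spectrum of $P$, let $V$ be a free $P$-module with a
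unimodular Hermitian form, and let $E\subset V|_U$ be a Lagrangian subbundle.
A finite free resolution $F_\bullet$ of $\Gamma(U,E)\subset V$ gives a complex
\[
C(E):\qquad \cdots\lra F_1\lra F_0\lra V\lra F_0^*\lra F_1^*\lra\cdots,
\]
with $V$ in degree $0$. It is exact on $U$, so it is a Hermitian complex. Up
to an isometry fixing $V$, a change of resolution only adds or removes an
acyclic orthogonal summand. Put
\[ \calh^j(E):=\ker\big(H^j(U,E)\to H^j(U,V)\big),\qquad 1\le j\le n-1 . \]
The subcomplex $C^{\ge0}$ of $C(E)$ has the same cohomology as $C(E)$ in
positive degrees, and it resolves $E$ on $U$. Moreover $H^j_\m(C^{\ge0})=0$
for $j<n$, and $H^n_\m(C^{\ge0})\subset H^n_\m(V)$. Restriction to $U$
therefore identifies $H^m(C(E))$ with $\calh^m(E)$. In this way $\calh^m(E)$
acquires a non-degenerate Hermitian form.

\medskip
{\bf The signature pairing.}
Let $M$ and $N$ be Hermitian modules, given by $(A,B)$ and $(A',B')$ of sizes
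$p$ and $p'$. We write $\widehat{\Tor}_j(M,N)$ for $\Tor^R_{j+2k}(M,N)$,
$k\gg0$. Let the four matrices act on $W=P^p\otimes P^{p'}$, and give
$V=W\oplus W$ the Hermitian form $i(u_1^*v_2-v_1^*u_2)$. The endomorphisms
\[
\Phi(u,v)=(B'u-Av,\;Bu-A'v),\qquad \Psi(s,t)=(A's-At,\;Bs-B't)
\]
of $V$ satisfy $\Phi\Psi=\Psi\Phi=0$. Projection to $u$ identifies $\ker\Phi$
with $\{u: Bu\in\im A'\}$ and $\im\Psi$ with $\im A+\im A'$. Hence
$\ker\Phi/\im\Psi=\widehat{\Tor}_0(M,N)$. Projection to $t$ shows likewise
that $\ker\Psi/\im\Phi=\widehat{\Tor}_1(M,N)$.

These modules have finite length, so the periodic complex $(\Phi,\Psi)$ is
exact on $U$. As $U$ is regular, $E:=\ker\Phi$ and $E':=\ker\Psi$ are
subbundles there, with $V/E\cong E'$ and $V/E'\cong E$. Where $f\neq0$, the
bundle $E$ is the graph $v=Tu$ of the Hermitian matrix
\begin{equation}\label{T}
T=\frac{B\otimes B'}{f},
\end{equation}
so $E$ is Lagrangian. We have $\calh^1(E)=\widehat{\Tor}_1$ and
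$\calh^1(E')=\widehat{\Tor}_0$. For $1\le j\le n-2$ the connecting maps give
$\calh^{j+1}(E)=\calh^j(E')$ and $\calh^{j+1}(E')=\calh^j(E)$. Consequently
\[ \calh^m(E)=\widehat{\Tor}_m(M,N). \]

\begin{definition}
The \emph{signature pairing} $\sigma(M,N)$ is the signature of the resulting
Hermitian form on $\widehat{\Tor}_m(M,N)$, that is, $\sigma(M,N)=\sign C(E)$.
\end{definition}

It will follow from the main theorem that $\sigma(M,N)$ does not depend on
the chosen matrices. The other stable Tor group is
$\widehat{\Tor}_m(M,\syz N)$, so it carries a form as well.

\begin{examples}\label{ex}
(i) Let $f=xy$ and $(A,B)=(x,y)$. The link consists of four points. The class
$[M]$ equals $\pm1$ at the two points $(0,\pm\epsilon)$, which are both
negatively oriented, and vanishes at the other two. So $\int_L\ch[M]^2=-2$.
The group $\widehat{\Tor}_1(M,M)$ has length one.

(ii) Let $f$ be the determinant of the general Hermitian $2\times2$ matrix
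$A$, so that $n=4$. The link consists of two $2$-spheres. On one of them $M$
is a positive definite Hopf bundle, and on the other a negative definite one.
By \eqref{necessary} the two bundles have the same degree, and so
$\int_L\ch[M]^2=\pm4$. The group $\widehat{\Tor}_2(M,M)$ has length one.
\end{examples}

\section{The meaning of $\sigma(M,N)$}

The examples suggest that $\sigma$ is the intersection form of the real link,
up to a power of two. This is the first part of our main result. The second
part says that \eqref{necessary} is the only restriction on the class of a
module, once $2$ is inverted. The third shows that large powers of two do
occur. We write $\sign_pM$ for the signature of the fibre of $M$ at $p\in L$.

\begin{main}
Let $f=\bar f\in\C\{x_1,\ldots,x_n\}$ define an isolated singularity, with
real link $L$.
\begin{enumerate}[\rm(i)]
\item If $n=2m$, then for all Hermitian modules $M$ and $N$
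\[ \sigma(M,N)=\frac1{2^{m}}\int_L\ch[M]\cdot\ch[N]. \]
\item For every $\alpha\in K(L)$ with $\int_L\ch\alpha=0$ there are an integer
$k\ge0$ and a Hermitian module $M$ with $[M]=2^k\alpha$.
\item Let $n\ge3$ and $e=\lfloor (n-3)/2\rfloor$. For every Hermitian module
$M$ and all $p,q\in L$,
\[ \sign_pM\equiv\sign_qM \pmod{2^{e+1}} . \]
If the signature is not constant, then $M$ has rank at least $2^e$, and its
matrix factorisation has size at least $2^{e+1}$.
\end{enumerate}
\end{main}

For odd $n$ the condition in (ii) is empty. Part (ii) shows that modules of
non-constant signature exist whenever $n\ge3$ and $L$ is disconnected.

\begin{corollary}\label{rank}
Let $n$ be even and $L\ne\emptyset$. The Grothendieck group of Hermitian
modules under orthogonal sum, divided by the radical of $\sigma$ and tensored
with $\Q$, is isomorphic to
\[ \widetilde H^{ev}(S_+,\Q)\oplus\widetilde H^{ev}(S_-,\Q). \]
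Both summands are isotropic, and $2^m\sigma$ pairs them by Alexander duality,
that is, by linking in the real sphere. In particular $\sigma$ has rank
$\dim H^{ev}(L,\Q)-2$.
\end{corollary}

\begin{proof}
By (ii) and \eqref{necessary}, the classes $\ch[M]$ span the orthogonal
complement $1^\perp$ of $1$ in $H^{ev}(L,\Q)$. By Poincar\'e duality the
radical of $1^\perp$ is $\Q\cdot1$. The Mayer-Vietoris sequence of
$S=S_+\cup S_-$ identifies $1^\perp/\Q\cdot1$ with the stated sum. Now apply
(i).
\end{proof}

A signature is bounded by the dimension and has the same parity. So (i) gives
a topological lower bound for the length of each of the two stable Tor groups,
and it determines both lengths modulo $2$. The Theta pairing sees only their
difference.

\begin{examples}
(i) Let $d\ge4$ be even, and let $f$ be a very general real form of degree $d$
close to $x_1^d+x_2^d+x_3^d-x_4^d$. By the Noether-Lefschetz theorem and
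\cite{BvS}, the Theta pairing vanishes identically. The real link consists of
two $2$-spheres, so $\sigma$ has rank two.

(ii) Let $g$ be any complex isolated singularity in an odd number of
variables, and let $f$ be its real part. The complexification of $f$ is
$\frac12(g(z)+\bar g(w))$, which has an isolated singularity. The two halves
$S_\pm$ retract onto opposite pages of the Milnor fibration of $g$, and
linking between opposite pages is the Seifert form. Hence Hermitian modules
for $f$ account for the whole rational cohomology of the Milnor fibre of $g$,
whatever its monodromy and its Hodge structure.
\end{examples}

\section{Interpretation in terms of Hermitian complexes}\label{complexes}

In this section $n=2m$. A Hermitian complex $C$ is exact at the points of $S$.
Since $\partial$ is self-adjoint, the cocycles of degree $0$ form a Lagrangian
subbundle of $C^0|_S$. We call its degree $\deg C$. By construction,
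\begin{equation}\label{CE}
\deg C(E)=\deg E .
\end{equation}
For $j>0$ the cocycles in $C^{-j}\oplus C^j$ form a split Lagrangian. So
$\deg C$ is also the degree of $\ker\partial$ in the total bundle
$\bigoplus C^j$.

\medskip
{\bf The Koszul complex.}
Let $\Lambda$ be the exterior algebra of $\C^n$. Let $\mathcal K$ be the
complex with $\mathcal K^j=\Lambda^{m+j}\otimes P$ and $\partial=x\wedge$. We
define $h(a,b)$ to be $i^m$ times the top coefficient of
$\bar a^{\,r}\wedge b$, where $r$ reverses the order of the factors. This
makes $\mathcal K$ a Hermitian complex with $H^m(\mathcal K)=\C$.

\begin{lemma}\label{koszul}
$\deg\mathcal K=\pm2^m$.
\end{lemma}

\begin{proof}
Write $h(a,b)=(a,\tau b)$ in terms of the standard metric on $\Lambda$. Then
$\tau$ is a self-adjoint involution; call its eigenspaces $\Lambda^\pm$. For a
real unit vector $x$, let $e_x$ be exterior multiplication and $\iota_x$ its
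adjoint, and put $c(x)=e_x-\iota_x$ and $\hat c(x)=e_x+\iota_x$. Since $e_x$
is self-adjoint for $h$, we have $\tau e_x=\iota_x\tau$. Hence $\tau$ commutes
with $\hat c(x)$ and anticommutes with $c(x)$.

The Lagrangian $x\wedge\Lambda$ is the fixed space of the involution
$c(x)\hat c(x)$. It is therefore the graph of
$c(x)\hat c(x):\Lambda^+\to\Lambda^-$. The factor $\hat c(x)$ is a
self-adjoint involution of $\Lambda^+$ and does not contribute to the degree.

The operators $c(x)$ and $\hat c(x)$ generate $\mathrm{End}(\Lambda)$. So the
commutation rules force $\tau$ to be a scalar multiple of the product of the
$c(x)$ over an orthonormal basis. As a graded module over the Clifford algebra
generated by the $c(x)$, the space $\Lambda^+\oplus\Lambda^-$ is thus a sum of
$2^m$ copies of a single irreducible graded module. On each copy $c(x)$
represents the same generator of $K^1(S)$, by \cite{ABS}.
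\end{proof}

We now fix $\epsilon_m$ by the requirement that
$\deg\mathcal K=2^m\sign\mathcal K$.

\begin{lemma}\label{devissage}
Let $H$ be a $P$-module of finite length with a non-degenerate Hermitian form
such that $\langle ga,b\rangle=\langle a,\bar gb\rangle$. If the signature is
zero, then $H$ has a submodule $I$ with $I=I^\perp$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal isotropic submodule. Then $H'=I^\perp/I$ has signature
zero and has no non-zero isotropic submodule. If $\m H'\ne0$, the last
non-zero module $\m^kH'$ would be isotropic. So $\m H'=0$, and every subspace
of $H'$ is a submodule. Hence $H'$ is definite, and therefore zero.
\end{proof}

\begin{theorem}\label{index}
For every Hermitian complex $C$,
\[ \deg C=2^m\sign C . \]
\end{theorem}

\begin{proof}
Both sides are additive and change sign with $h$. After adding copies of
$(\mathcal K,\pm h)$ we may assume that $\sign C=0$. We must then show that
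$\deg C=0$. We use algebraic surgery in the sense of Ranicki \cite{Ra}.

Choose $I=I^\perp\subset H^m(C)$ by Lemma \ref{devissage}, and let $\tilde I$
be its preimage in the cocycles. A finite free resolution $Q$ of the
subcomplex $\cdots\to C^{m-1}\to\tilde I$ gives a chain map $\iota:Q\to C$. It
identifies $H^j(Q)$ with $H^j(C)$ for $j<m$ and with $I$ for $j=m$, and
$H^j(Q)=0$ for $j>m$. Let $\iota^*:C\to Q^*$ be the adjoint map. By local
duality $H^j(Q^*)$ is the conjugate dual of $H^{n-j}(Q)$. It vanishes for
$j<m$, and the sequences
\begin{equation}\label{ses}
0\lra H^j(Q)\lra H^j(C)\lra H^j(Q^*)\lra0
\end{equation}
are exact for all $j$.

The complex $Q$ has cohomology in degrees $\le m$, and $Q^*$ in degrees
$\ge m$. So a chain map $Q\to Q^*$ is determined up to homotopy by its effect
on $H^m$. It follows that $\iota^*\iota=k\partial_Q+\partial_Q^*k$ for some
$k$. Replacing $k$ by $\frac12(k+k^*)$, we may assume that $k=k^*$.

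Give $Q[1]\oplus C\oplus Q^*[-1]$ the sum of $h$ and the hyperbolic form. For
$0\le t\le1$ put
\[
\partial_t=\begin{pmatrix}-\partial_Q&0&0\\ t\iota&\partial&0\\
t^2k&t\iota^*&-\partial_Q^*\end{pmatrix}.
\]
This operator is self-adjoint and has square zero. The resulting complexes
$C_t$ are filtered by shifts of $Q$, $C$ and $Q^*$, so they are all exact on
one and the same small sphere. Hence $\deg C_t$ does not depend on $t$. For
$t=0$ the additional summand has a split Lagrangian, so $\deg C_0=\deg C$. For
$t=1$ the complex is acyclic by \eqref{ses}. It is then exact at the origin
too, so its Lagrangian extends over the ball and $\deg C_1=0$.
\end{proof}

\begin{remark}
Let $g:(\C^n,0)\to(\C^n,0)$ be a finite map with real coefficients. The
complex $g^*\mathcal K$ has cohomology $P/(g_1,\ldots,g_n)$, with the residue
form. Its degree is $\deg\mathcal K$ times the local degree of $g$ on $\R^n$.
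In this case Theorem \ref{index} is the theorem of Eisenbud-Levine and
Khimshiashvili. For odd $n$ one first adds a variable.
\end{remark}

\section{Localisation on the link}

Let again $n=2m$, and let $E\subset W\oplus W$ be the Lagrangian bundle
attached to two Hermitian modules $M$ and $N$.

\begin{proposition}\label{local}
The class of $E|_S$ in $K^1(S)$ is $i_!([M]\cdot[N])$.
\end{proposition}

\begin{proof}
Take $V^\pm=\{(z,\mp iz)\}$. Away from $L$, the unitary map belonging to $E$
is then the Cayley transform $(1-iT)(1+iT)^{-1}$ of the matrix \eqref{T}. For
$0<\delta\le1$ the map $(u,v)\mapsto(u,\delta v)$ takes Lagrangians to
Lagrangians. So we may replace $T$ by $\delta T$ with $\delta$ as small as we
like.

On a collar of $L$ we decompose $W$ by means of \eqref{split}. On the summands
$D\otimes I'$, $I\otimes D'$ and $I\otimes I'$ the matrix $T$ equals
\[ B\otimes A'^{-1},\qquad A^{-1}\otimes B',\qquad f\,A^{-1}\otimes A'^{-1}, \]
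and these are bounded. It is also bounded outside the collar. For small
$\delta$ the Cayley transform is therefore close to the identity, except on
the summand $D\otimes D'$ inside the collar. There it equals
\[ \frac{f-i\delta\beta}{f+i\delta\beta},\qquad
\beta=(B\otimes B')|_{D\otimes D'}, \]
and $\beta$ is invertible. As $f$ increases through zero, each eigenvalue runs
once around the unit circle. It does so in the positive sense on the positive
part of $\beta$, and in the negative sense on the negative part. Finally, on
$L$ we have $(D\otimes D',\beta)=M\otimes N$, whose signature class is
$[M]\cdot[N]$.
\end{proof}

\begin{proof}[Proof of part {\rm(i)} of the Main Theorem]
\[
\begin{array}[b]{rcll}
2^m\sigma(M,N)&=&\deg C(E)&\text{by Theorem \ref{index},}\\
&=&\deg i_!([M]\cdot[N])&\text{by \eqref{CE} and Proposition \ref{local},}\\
&=&\int_L\ch[M]\cdot\ch[N]&\text{by \eqref{gysin}.}
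\end{array}\qedhere
\]
\end{proof}

\section{Modules with a given class}

Now $n\ge2$ is arbitrary, and we may assume that $L\neq\emptyset$. Let $U_R$
be the punctured spectrum of $R$. We first construct a vector bundle on $U_R$,
and then turn it into a maximal Cohen-Macaulay module.

The first step is a local Hermitian version of the theorems of Mah\'e
\cite{Ma} and Brumfiel \cite{Bru}; see also \cite{KSW}. We give a direct
proof. The use of square roots and trace forms goes back to Mostowski and
Mah\'e.

\begin{proposition}\label{bundle}
For every $\alpha\in K(L)$ there is a vector bundle $G$ on $U_R$, with a
unimodular Hermitian form, such that $[G]=2^k\alpha$ for some $k$.
\end{proposition}

\begin{proof}
By finite determinacy we may assume that $f$ is a real polynomial. Let $Y$ be
its real zero set in a small punctured ball, which we shrink when necessary.
By the conic structure theorem there is a semialgebraic retraction $Y\to L$.
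For this and the other semialgebraic facts used below, see \cite{BCR}.

\emph{Step 1: a matrix with square roots.}
If $\xi$ is a subbundle of $\C^N$, the reflection in $\xi$ has signature class
$2\xi-N$. So $2\alpha=[H_0]$ for a continuous family $H_0$ of self-adjoint
involutions on $L$. We pull it back to $Y$. An open semialgebraic set is a
finite union of sets defined by strict polynomial inequalities. Hence $Y$ has
a finite cover by sets
\[ Y_j=Y\cap\{g_{j1}>0,\ldots,g_{js}>0\} \]
on which $H_0$ is within distance $\frac12$ of a constant self-adjoint
involution $H_j$. By the {\L}ojasiewicz inequality,
$\sum_j\prod_l(g_{jl}+|g_{jl}|)\ge c|x|^a$ on $Y$ for some $a,c>0$. Choose an
integer $b$ with $2b>a$ and put
\[
\rho_j=\prod_l\Big(g_{jl}+\sqrt{g_{jl}^2+|x|^{4b}}\Big),\qquad
H=\sum_j\rho_jH_j .
\]
Then $\rho_j>0$ and $\sum\rho_j\ge c|x|^a$, whereas $\rho_j=O(|x|^{2b})$
outside $Y_j$. Near the origin $H/\sum\rho_j$ is therefore at distance less
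than $1$ from $H_0$. So $H$ is invertible on $Y$ and $[H]=2\alpha$.

\emph{Step 2: removal of the square roots.}
We remove them one at a time. Write $H=H'+wH''$, where $w=\sqrt q$ is one of
the roots and the Hermitian matrices $H',H''$ involve only the others. Put
$H_\pm=H'\pm wH''$, let $\psi=|x|^{2b'}$, and consider
\[
J_\pm=\begin{pmatrix}H_\pm&\psi\\ \psi&\pm wH_\pm\end{pmatrix}=J'\pm wJ'' .
\]
The matrices $J'$ and $J''$ do not involve $w$. The matrix $J_-$ is invertible
on $Y$, and remains so when $H_-$ is scaled to zero. Hence $[J_-]=0$. If $b'$
is large, the {\L}ojasiewicz inequality gives $\psi^2<wH^2$ on $Y$. Then $J_+$
is invertible, and remains so when $\psi$ is scaled to zero. Hence
$[J_+]=2[H]$. The substitution $(u,v)\mapsto(u+wv,u-wv)$ shows that
\[ \begin{pmatrix}J'&qJ''\\ qJ''&qJ'\end{pmatrix} \]
is congruent on $Y$ to $\frac12(J_+\oplus J_-)$. This matrix does not involve
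$w$, and it has class $2[H]$.

In the end we obtain a polynomial Hermitian matrix, again called $H$, that is
invertible on $Y$ and whose class is a power of two times $\alpha$. We may
assume that $g=\det H$ is not a zero divisor in $R$. To arrange this, add to
$H$ a general real multiple of a high power of a general real linear form,
times the identity.

\emph{Step 3: removal of the complex zeros of $g$.}
The functions $f$ and $g$ have no common real zero near the origin, except
possibly the origin itself. By the real analytic Nullstellensatz \cite{Ri}
there are $a_1,\ldots,a_r\in\R\{x\}$, among them a power of each coordinate,
such that $\sum a_i^2\in(f,g)$. Let $\gamma_1,\ldots,\gamma_r$ be
anticommuting self-adjoint involutions of $\C^{2^l}$, and put
$\gamma=\sum a_i\gamma_i$. Then
\[ \gamma^2=\sum a_i^2,\qquad \gamma\gamma_i+\gamma_i\gamma=2a_i . \]

Let $F$ be the free sheaf on $U_R$ with the form $H\otimes1_{2^l}$, and let
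$F^\#=H^{-1}F\supset F$ be the dual lattice. The operator $\gamma$ acts on the
second factor and is self-adjoint. The sheaf $\mathcal T=F^\#/F$ is killed by
$g$, so $\gamma^2=0$ on $\mathcal T$. At each point of $U_R$ some $a_i$ is a
unit, and there $\gamma_i/2a_i$ is a contracting homotopy for $\gamma$. Hence
$\ker\gamma=\im\gamma$ on $\mathcal T$, and $\mathcal T/\gamma\mathcal T$ is
locally a direct summand of $\mathcal T$.

Put $G=F+\gamma F^\#$. Its dual lattice is $\{u\in F^\#:\gamma u\in F\}$,
which is $G$ itself. The quotient $F^\#/G=\mathcal T/\gamma\mathcal T$ has
projective dimension at most one, so $G$ is locally free. Thus $G$ is a
unimodular Hermitian bundle. It agrees with $F$ where $g\ne0$, and therefore
$[G]=2^l[H]$.
\end{proof}

{\bf Extension over the singular point.}
We use three facts about the Witt groups of categories with duality in which
$2$ is invertible.
\begin{enumerate}[\rm(a)]
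\item A thick subcategory $\mathcal D_0$ of a derived category $\mathcal D$
that is stable under the duality gives an exact sequence
\[ W(\mathcal D_0)\lra W(\mathcal D)\lra W(\mathcal D/\mathcal D_0)
\stackrel{\partial}{\lra}W^1(\mathcal D_0), \]
see \cite{Ba1} and \cite{BaW}.
\item The Witt group of an idempotent complete exact category is that of its
bounded derived category \cite{Ba2}.
\item The bounded derived category of an abelian category with duality has
vanishing Witt groups in odd degrees \cite{BaW}.
\end{enumerate}
Let $\mathcal D$ be the bounded derived category of finite $R$-modules. As $R$
is Gorenstein, the conjugate of $\mathrm{RHom}(-,R)$ is a duality on
$\mathcal D$.

\begin{lemma}\label{mcm}
Every element of $W(\mathcal D)$ is the class of a Hermitian module.
\end{lemma}

\begin{proof}
By Buchweitz \cite{Bu}, the quotient of $\mathcal D$ by the perfect complexes
is the stable category of maximal Cohen-Macaulay modules. The image of a given
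element in the Witt group of this quotient is represented by such a module
$M$, without free summands, and a Hermitian stable isomorphism $M\to M^*$.
Lift the latter to a homomorphism and take the Hermitian part. A stable
isomorphism between modules without free summands is an isomorphism, so $M$
becomes a Hermitian module. By (a), its class differs from the given element
by the class of a perfect complex. By (b), this difference is the class of a
free Hermitian module, which we add to $M$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)} of the Main Theorem]
Let $\mathcal D_0\subset\mathcal D$ consist of the complexes with cohomology
of finite length. Since $U_R$ is regular, $\mathcal D/\mathcal D_0$ is the
derived category of vector bundles on $U_R$. By (a) and (b) the sequence
\[ W(\mathcal D)\lra W(U_R)\stackrel{\partial}{\lra}W^1(\mathcal D_0) \]
is exact. A Lagrangian subbundle of $G$ identifies $G^+$ with $G^-$, so the
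signature class is defined on $W(U_R)$. By Lemma \ref{mcm} it suffices to show
that $\partial G=0$ for the bundle $G$ of Proposition \ref{bundle}.

The category $\mathcal D_0$ is the derived category of modules of finite
length, and its duality is conjugate Matlis duality shifted by $n-1$. If $n$
is odd, then $W^1(\mathcal D_0)=0$ by (c), and we are done. If $n$ is even,
then $W^1(\mathcal D_0)=\Z$ by (b) and Lemma \ref{devissage}; here Hermitian
and skew-Hermitian forms are identified through multiplication by $i$.

In the even case, consider the homomorphism $\lambda:W(U_R)\to\Q$ given by
$\int_L\ch[\,\cdot\,]$. It vanishes on $\ker\partial$, by Lemma \ref{mcm} and
\eqref{necessary}. It is not zero, by Proposition \ref{bundle} applied to a
class with non-zero integral. A non-zero homomorphism from a subgroup of $\Z$
to $\Q$ is injective, so $\ker\lambda=\ker\partial$. The hypothesis on
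$\alpha$ says that $\lambda(G)=0$.
\end{proof}

\section{The rank of a Hermitian module}

So far we have used the topology of the real points only. The rank bound comes
from the complex link $L_\C$, which is $(n-3)$-connected
\cite[Theorem 5.2]{Mi}. Conjugation acts on it with fixed locus $L$.

Let $\phi(k)$ be the number of integers $1\le j\le k$ that are congruent to
$0,1,2$ or $4$ modulo $8$, and let $\eta$ be the tautological line bundle on
$\R\mathbb P^k$. By Adams \cite[Theorems 7.3 and 7.4]{Ad}, the class $\eta-1$
has order $2^{\phi(k)}$ in $KO(\R\mathbb P^k)$, and its complexification has
order $2^{\lfloor k/2\rfloor}$.

\begin{proposition}\label{congruence}
Let $n\ge3$, let $M$ be a Hermitian module and let $p,q\in L$. Then
$\frac12(\sign_pM-\sign_qM)$ is divisible by $2^{\lfloor(n-3)/2\rfloor}$. If
$M$ is given by symmetric matrices with real coefficients, it is divisible by
$2^{\phi(n-3)}$.
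\end{proposition}

\begin{proof}
We first turn the form into an equivariant structure, as in \cite{KSW}. For
$x\in L_\C$ the form pairs the fibre $M_{\bar x}$ with $M_x$. After the choice
of a positive definite metric, it is given by isomorphisms
$J_x:M_x\to M_{\bar x}$ such that $J_{\bar x}$ is the adjoint of $J_x$. Their
unitary parts define a linear involution $\tau$ of the bundle $M$ that covers
conjugation. At a real point, the trace of $\tau$ is the signature.

Let $\Sigma$ be the suspension of the sphere $S^{n-3}$ with the antipodal
action. It is built from its two fixed poles by attaching a pair of freely
permuted cells in each dimension $1,\ldots,n-2$. Since $L_\C$ is
$(n-3)$-connected, there is an equivariant map $\Sigma\to L_\C$ that sends the
poles to $p$ and $q$.

Each of the two cones in $\Sigma$ contracts equivariantly to its pole. So the
restriction of $(M,\tau)$ to the equator is isomorphic both to
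$S^{n-3}\times M_p$ and to $S^{n-3}\times M_q$. Let $b_p$ and $b_q$ be the
multiplicities of the eigenvalue $-1$ of $\tau$ at $p$ and $q$. Passing to the
quotient, we obtain
\[ (b_p-b_q)(\eta_\C-1)=0\quad\text{in }K(\R\mathbb P^{n-3}). \]
As $b_q-b_p=\frac12(\sign_pM-\sign_qM)$, the first claim follows.

If the matrices are real and symmetric, then $M$ also has an antilinear
involution $\kappa$ covering conjugation. For a $\kappa$-invariant metric,
$\tau$ commutes with $\kappa$. The fixed vectors of $\kappa\tau$ then form a
real equivariant bundle whose complexification is $(M,\tau)$, and the same
argument applies in $KO$.
\end{proof}

\begin{proof}[Proof of part {\rm(iii)} of the Main Theorem]
The congruence is Proposition \ref{congruence}. A signature is at most the
rank in absolute value, so a module of non-constant signature has rank at
least $2^e$.

The size of $(A,B)$ is the sum of the ranks of $M$ and $\syz M$. It remains to
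see that $\syz M$ has non-constant signature if $M$ does. Suppose that the
signature of $\syz M$ is a constant $c$. Consider the function that equals
$\sign A-c$ where $f>0$, and $c-\sign A$ where $f<0$. By \eqref{jump} it
extends to a locally constant function on $S$, whose value on $L$ is the
signature of $M$. As $S$ is connected, that signature is constant.
\end{proof}

Write $N=2^{4a+b}N'$ with $N'$ odd and $0\le b\le3$. The \emph{Hurwitz-Radon
number} $\rho(N)=8a+2^b$ is the largest $c$ for which $2^{\phi(c-1)}$ divides
$N$.

\begin{corollary}\label{HR}
Let $A$ be an $N\times N$ matrix over $\C\{x_1,\ldots,x_n\}$ with
$A^*A=g\cdot 1$, where $g\ne0$ and $g(0)=0$. Let $c$ be the codimension of the
complex critical locus of $g$ at the origin. Then
$2^{\lfloor(c-1)/2\rfloor}$ divides $N$. If $A$ has real coefficients, then
\[ c\le\rho(N). \]
\end{corollary}

\begin{proof}
We have $A(0)=0$, so $g\in\m^2$. Real linear subspaces are Zariski dense among
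complex ones. After restricting to a general one of dimension $c$, we may
therefore assume that $n=c$ and that the critical point is isolated. The
matrices
\[
\begin{pmatrix}u&A^*\\ A&v\end{pmatrix},\qquad
\begin{pmatrix}v&-A^*\\ -A&u\end{pmatrix}
\]
form a Hermitian matrix factorisation of the isolated singularity $uv-g$ in
$c+2$ variables. The corresponding module has signature $\pm N$ at the points
$(x,u,v)=(0,\pm\epsilon,0)$. Now apply Proposition \ref{congruence}.
\end{proof}

For linear $A$ this is the classical theorem of Hurwitz and Radon. Topological
proofs of results of that kind, such as \cite{FRS}, use the relation
$A(-x)=-A(x)$. Here there is no such symmetry, and the antipodal sphere is
found inside the complex link. The corollary is sharp for functions of
arbitrarily high order, as one sees by substituting $x_j^d$ for $x_j$ in the
Hurwitz-Radon matrices.

\section{Behaviour under deformation}

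The Theta pairing obeys a law of conservation of number \cite[Section 6]{BvS}.
The same holds for the signature pairing, but only the real singular points
count. Let $n=2m$. Let $f_t$ be a real analytic deformation of $f$, and let
$M_t$ and $N_t$ be given by analytic families of Hermitian matrix
factorisations of $f_t$.

\begin{corollary}
For small real $t$,
\[ \sigma(M_0,N_0)=\sum_y\sigma_y(M_t,N_t), \]
where $y$ runs over the real singular points of $\{f_t=0\}$ near the origin,
and $\sigma_y$ is the signature pairing over the local ring at $y$.
\end{corollary}

\begin{proof}
Remove small balls around the points $y$ from the real zero set of $f_t$
inside $S$. What remains is a manifold, oriented as part of the boundary of
$\{f_t\le0\}$, on which $[M_t]$ and $[N_t]$ are defined. It is a cobordism
from a small deformation of $L$ to the union of the links of the points $y$.
The claim follows from Stokes' theorem and part (i) of the Main Theorem.
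\end{proof}

In particular $\sigma(M,M)=0$ as soon as the Hermitian module $M$ extends to a
deformation whose nearby fibres have no real singular points, even if they
have complex ones. By Examples \ref{ex}, neither of the two modules considered
there extends in this way.

\end{document}
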